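\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Morita equivalence of star products over formal Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{\mathrm{i}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Hb}{\check{\mathrm{H}}^1_{\mathrm{b}}}
\newcommand{\HdR}{\mathrm{H}_{\scriptscriptstyle\mathrm{dR}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
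\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\ind}{ind}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We classify star products on arbitrary Poisson manifolds up to Morita
equivalence over the field $\C((\lambda))$, where no classical limit is
available. Every equivalence bimodule over $\C((\lambda))$ comes from a
unique one over $\C[[\lambda]]$, twisted by a unique flat bundle whose
transition functions are powers of $\lambda$. In the symplectic case it
follows that a Morita equivalence over $\C((\lambda))$ already forces the
relative class to be $2\pi\im$-integral, up to a symplectomorphism.
\end{abstract}

\section{Introduction}

A star product \cite{BFFLS} on a manifold $M$ makes
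$\A=C^\infty(M)[[\lambda]]$ an algebra over $\C[[\lambda]]$, and the Morita
theory of these algebras is well understood. Bursztyn and Waldmann \cite{BW},
building on \cite{Bu}, proved that star products $\star$ and $\star'$ on a
symplectic manifold are Morita equivalent precisely when their
characteristic classes satisfy
\begin{equation}\label{eq:integrality}
  c(\psi^*\star')-c(\star)\in 2\pi\im\,\HdR^2(M,\Z)
\end{equation}
for some symplectomorphism $\psi$. Bursztyn, Dolgushev and Waldmann
\cite{BDW} extended this to all Poisson manifolds in terms of Kontsevich
classes. Picard groups were studied in \cite{BW2}, and Yekutieli \cite{Ye}
showed that derived Morita equivalence gives the same classification. All of
these results concern algebras over $\C[[\lambda]]$, and they rest on reducing
a bimodule modulo $\lambda$.

Planck's constant is invertible, however, and one has to divide by it to write
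down the Heisenberg equation or a normalized trace. This leads to the algebra
\[
  \A_\K=\A[\lambda^{-1}]=C^\infty(M)((\lambda)),\qquad \K=\C((\lambda)),
\]
whose representations over $\K$ are considered, for instance, in \cite{BoW}.
A bimodule over such algebras has no classical limit, and there are equivalence
bimodules which do not come from $\C[[\lambda]]$: a \v{C}ech cocycle
$\xi_{\alpha\beta}$ with integer values defines one, $\Lambda_\xi$, with
transition functions $\lambda^{\xi_{\alpha\beta}}$. So Morita equivalence over
$\K$ could be a much coarser relation.

Our main result is that the twists $\Lambda_\xi$ are all that is new. Let $\A$
and $\B$ be star product algebras on any two manifolds $M$ and $M'$, and let
$\Pic(\B,\A)$ be the set of isomorphism classes of equivalence bimodules. We
prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:main}
  \Pic(\B,\A)\times\Hb(M,\Z)\longrightarrow\Pic(\B_\K,\A_\K),\qquad
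  (\E,\xi)\longmapsto\E\otimes_\A\Lambda_\xi,
\end{equation}
is a bijection. Here $\Hb(M,\Z)$ is \v{C}ech cohomology with finite covers and
bounded cochains, which is $\check{\mathrm H}^1(M,\Z)$ for compact $M$. We
assume nothing about the Poisson structures, and no continuity or locality of
the bimodules. In particular, the necessary conditions for Morita equivalence
in \cite{BW} and \cite{BDW} hold under the weaker hypothesis of a Morita
equivalence over $\K$, and they classify the algebras $\A_\K$. As in those
papers, equivalences are linear over the ground ring. We do not treat derived
equivalences over $\K$.

The main point is that an equivalence bimodule over $\K$ is locally free of
rank one. We first prove this on infinitesimal balls, where the star product
becomes a Noetherian algebra over a non-archimedean field and homological
algebra applies. This gives approximate frames on all small balls. We then
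patch them over a rapidly decreasing sequence of scales to obtain a smooth
frame.

The closest earlier results that we know are the following. For a commutative
ring $R$, Gabber's formula
$\operatorname{Pic}R((t))\cong\operatorname{Pic}R[t^{-1}]\oplus
\mathrm H^1_{\text{\'et}}(R,\Z)$ is proved in \cite{BC}, and the first summand
is $\operatorname{Pic}R$ when $R$ is seminormal \cite{Sw}. The ring
$C^\infty(M)$ is seminormal by a theorem of Joris \cite{Jo}, which we also use.
Thus \eqref{eq:main} is a noncommutative counterpart of Gabber's formula. In
the complex analytic setting, D'Agnolo and Polesello \cite{DP} classified
sheaves of microdifferential operators on contact manifolds up to Morita
equivalence, using a theorem of Kashiwara on their invertible bimodules. The
sheaves there are coherent and have a single local model, and neither property
is available here. Approximation at all small scales also underlies the proof
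of Joris' theorem by the MathOverflow contributor ``fedja'', described in
\cite{Th}.

The paper is organized as follows. Section~\ref{sec:prelim} collects facts on
star products, equivalence bimodules and gluing. In Section~\ref{sec:result}
we construct the diffeomorphism and the local frames of an equivalence
bimodule and prove \eqref{eq:main}. Section~\ref{sec:applic} gives the
consequences for characteristic classes and Picard groups. There are two
appendices: Appendix~\ref{sec:tate} treats bimodules over deformed Tate
algebras, and Appendix~\ref{sec:joris} derives a lemma on power sums from
Joris' theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Star products and their Taylor expansions}

Manifolds are second countable and of pure dimension, and functions are
complex-valued. A \emph{star product} on $M$ is an associative
$\C[[\lambda]]$-bilinear product $f\star g=fg+\sum_{r\ge1}\lambda^rC_r(f,g)$
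on $C^\infty(M)[[\lambda]]$, with unit $1$ and bidifferential operators $C_r$.
An \emph{equivalence transformation} is an isomorphism of star products of the
form $\id+\sum_{r\geq1}\lambda^rT_r$, with differential operators $T_r$.

We fix star product algebras $\A$ on $M$ and $\B$ on $M'$, and write their
products by juxtaposition. For $W\subseteq M$ open, let
$\A(W)=C^\infty(W)[[\lambda]]$ and $\A_\K(W)=C^\infty(W)((\lambda))$. For a
Laurent series $a=\sum_r\lambda^ra_r$, we write $[a]_-$ for the part with
$r<0$ and $[a]_+=a-[a]_-$.

Call a star product on an open subset of $\mathbb R^d$ \emph{tame} if each
$C_r$ has total order at most $2r$. By Kontsevich's theorem \cite{Ko}, every
star product is equivalent, on a small coordinate ball, to one given by his
graph formula for a formal Poisson structure. That product is tame, because a
graph with $r$ Poisson tensors has $2r$ edges.

Taylor expansion at $x\in M$ maps $\A$ onto an algebra
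$\hat\A_x=\C[[y_1,\dots,y_d]][[\lambda]]$, by Borel's lemma. This algebra is a
left and right Noetherian local domain, since it is $\lambda$-adically
complete and $\hat\A_x/\lambda\hat\A_x=\C[[y]]$. Let $\m_x$ be its maximal
ideal. The kernel $J_x$ of $\A_\K\to\hat\A_x[\lambda^{-1}]$ is a prime ideal,
consisting of the series whose coefficients are all flat at $x$.

Let $\nu_x(a)$ be the order in $\lambda$ of the Taylor series of $a$ at $x$.
Then $\nu_x(ab)=\nu_x(a)+\nu_x(b)$, and $\nu_x(a)$ is upper semicontinuous in
$x$. Applying this to a unit $g\in\A_\K(W)$ and to its inverse, we see that
there is a unique factorization
\begin{equation}\label{eq:units}
  g=\lambda^{\nu}g^0,\qquad
  \nu:W\to\Z\text{ bounded and locally constant},\quad g^0\in\A(W)^\times.
\end{equation}

Give $y^\gamma\lambda^r$ the \emph{weight} $|\gamma|+2r$, and let
$\Fil^w\subseteq\hat\A_x$ consist of the series whose monomials all have
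weight at least $w$.

\begin{lemma}\label{lem:weight}
For a tame star product, $\Fil^{2m}\subseteq\m_x^m\subseteq\Fil^m$ for all
$m\geq0$.
\end{lemma}
\begin{proof}
Tameness gives $\Fil^w\Fil^{w'}\subseteq\Fil^{w+w'}$, and $\m_x=\Fil^1$. This
proves the second inclusion. If $a\in\Fil^w$ with $w\ge2$, then $a_0$ is a sum
of commutative products of the $y_i$ with elements $g_i\in\Fil^{w-1}$. Hence
$a-\sum_iy_i\star g_i\in\lambda\Fil^{w-2}$. So
$\Fil^w\subseteq\m_x\Fil^{w-2}$, which proves the first inclusion.
\end{proof}

\subsection{Equivalence bimodules}

All bimodules are symmetric over the ground ring, which is $\C[[\lambda]]$ for
$\A$ and $\K$ for $\A_\K$. Let $P$ be a $(\B_\K,\A_\K)$-equivalence bimodule,
with inverse $Q$. We write the associative pairings as $pq\in\B_\K$ and
$qp\in\A_\K$, for $p\in P$ and $q\in Q$. Choose $p_1,\dots,p_n$ and
$q_1,\dots,q_n$ with $\sum_ip_iq_i=1$, and put
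\begin{equation}\label{eq:rho}
  e=(q_ip_j)\in M_n(\A_\K),\qquad \rho(b)=(q_ibp_j),\qquad
  \tau(X)=\sum_{i,j}p_iX_{ij}q_j.
\end{equation}
Then $e$ is an idempotent, $\rho$ is multiplicative, and
\begin{equation}\label{eq:identities}
  \rho(1)=e,\qquad \tau\rho=\id,\qquad \rho\tau(X)=eXe,\qquad
  \sum_i\eta_i\,e\,\zeta_i=1
\end{equation}
for finitely many rows $\eta_i$ and columns $\zeta_i$ over $\A_\K$. We
identify $P$ with the columns $p$ such that $ep=p$, and $Q$ with the rows $q$
such that $qe=q$. Conversely, for any two algebras, an idempotent $e$, a
multiplicative linear map $\rho$ and a linear map $\tau$ satisfying
\eqref{eq:identities} define an equivalence bimodule in this way.

The next lemma shows that continuity is automatic. It uses J.~Robinson's device
of defining a valuation ring by the existence of square roots.

\begin{lemma}\label{lem:bounded}
For $p\in P$ and $q\in Q$ there is a $k$ with
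$p\A q\subseteq\lambda^{-k}\B$ and $q\B p\subseteq\lambda^{-k}\A$.
\end{lemma}
\begin{proof}
Since $C^\infty(M')$ has no nilpotents, squaring doubles the order in
$\lambda$ of an element of $\B_\K$. If $b\notin\B$, then $1+\lambda b^2$ has
odd order, so it is not a square. Now suppose that $X=\rho(b)\in M_n(\A)$. Then
$e+\sum_{j\ge1}\binom{1/2}{j}(\lambda X^2)^j$ is a square root of
$\rho(1+\lambda b^2)$ in $eM_n(\A_\K)e=\rho(\B_\K)$. Hence $b\in\B$.

The entries $(q_ip)a(qp_j)$ of $\rho(paq)$ have pole order bounded
independently of $a\in\A$. This gives the first inclusion, and the second
follows by symmetry.
\end{proof}

Let $\R$ and $\R'$ be algebras with multiplicative non-archimedean norms. Call
an $(\R',\R)$-equivalence bimodule $P$, with inverse $Q$, \emph{bounded} if all
the maps $a\mapsto paq$ and $b\mapsto qbp$ are bounded.

\begin{lemma}\label{lem:norm}
If $P$ is bounded, then $|qp|=|pq|$ for all $p\in P$ and $q\in Q$. For
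$q\ne0$, the maps $p\mapsto qp$ and $p\mapsto pq$ are injective.
\end{lemma}
\begin{proof}
We have $|qp|^{m+1}=|q(pq)^mp|\le C|pq|^m$ for all $m$. So $|qp|\le|pq|$, and
equality holds by symmetry. If $qp=0$, then $(Pq)(pQ)=0$ in the domain $\R'$.
Since $Pq\neq0$, we get $pQ=0$, and so $p=0$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $O$ and $O'$ be commutative Noetherian normal domains. Let $I$ be an
$(O',O)$-bimodule which is isomorphic, on each side, to a nonzero ideal. Then
$\End_O(I)=O$, and there is an isomorphism $\phi:O'\to O$ with
$bp=p\phi(b)$ for all $b\in O'$ and $p\in I$.
\end{lemma}
\begin{proof}
An endomorphism of a nonzero ideal of $O$ is multiplication by a fraction that
is integral over $O$. So $\End_O(I)=O$, and this defines $\phi$. Exchanging the
two sides gives its inverse.
\end{proof}

\subsection{A local description of equivalence bimodules}

In this subsection $M'=M$. We adapt the deformed transition functions of
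\cite{BW}.

\begin{definition}
\emph{Gluing data} consist of a finite open cover $\{W_\alpha\}$ of $M$,
equivalence transformations $T_\alpha:\B(W_\alpha)\to\A(W_\alpha)$, and units
$g_{\alpha\beta}\in\A_\K(W_\alpha\cap W_\beta)$ such that, on overlaps,
\[
  g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma},\qquad
  T_\alpha(b)g_{\alpha\beta}=g_{\alpha\beta}T_\beta(b).
\]
They are \emph{integral} if no $g_{\alpha\beta}$ has a pole in $\lambda$.
\end{definition}

\begin{lemma}\label{lem:glue}
The families $s_\alpha\in\A_\K(W_\alpha)$ with
$s_\alpha=g_{\alpha\beta}s_\beta$ form a $(\B_\K,\A_\K)$-equivalence bimodule,
with $(bsa)_\alpha=T_\alpha(b)s_\alpha a$. Two sets of gluing data on the same
cover give isomorphic bimodules if and only if there are units
$c_\alpha\in\A_\K(W_\alpha)$ with
\begin{equation}\label{eq:iso}
  c_\alpha g_{\alpha\beta}=g'_{\alpha\beta}c_\beta,\qquad
  c_\alpha T_\alpha(b)=T'_\alpha(b)c_\alpha.
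\end{equation}
The same holds for integral data, with $\A$ and $\B$ in place of $\A_\K$ and
$\B_\K$.
\end{lemma}
\begin{proof}
The families with $t_\beta=t_\alpha g_{\alpha\beta}$ form a bimodule in the
other direction. There are associative pairings $ts=t_\alpha s_\alpha$ and
$st=T_\alpha^{-1}(s_\alpha t_\alpha)$. Let $\chi_\beta$ be a partition of unity
subordinate to the cover, and let $\chi'_\beta$ have support in $W_\beta$ and
equal $1$ near the support of $\chi_\beta$. The families $s^\beta$ and
$t^\beta$ with $\beta$-components $\chi_\beta$ and $\chi'_\beta$, extended by
zero, satisfy $\sum_\beta t^\beta s^\beta=1$. With the components
$T_\beta(\chi_\beta)$ and $T_\beta(\chi_\beta')$ instead, they satisfy
$\sum_\beta s^\beta t^\beta=1$. So both pairings are surjective, and we have an
equivalence bimodule.

With the second choice, an isomorphism $\Theta$ satisfies
$\Theta(s)=\sum_\beta\Theta(s^\beta)(t^\beta s)$. Hence
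$\Theta(s)_\alpha=c_\alpha s_\alpha$ for some $c_\alpha\in\A_\K(W_\alpha)$. The
same applies to $\Theta^{-1}$. As the germ of $s_\alpha$ at a point is
arbitrary, the $c_\alpha$ are units satisfying \eqref{eq:iso}. The converse is
clear.
\end{proof}

Let $\Hb(M,\Z)$ be the direct limit, over finite open covers, of the first
cohomology of the \v{C}ech complex of bounded, locally constant, integer-valued
cochains. For compact $M$, shrinking the covers shows that this group is
$\check{\mathrm H}^1(M,\Z)$. For a class $\xi$, let $\Lambda_\xi$ be the
$(\A_\K,\A_\K)$-equivalence bimodule with gluing data $T_\alpha=\id$ and
$g_{\alpha\beta}=\lambda^{\xi_{\alpha\beta}}$. Its isomorphism class depends
only on $\xi$.

\section{Morita equivalent star products over $\C((\lambda))$}
\label{sec:result}

Throughout this section, $P$ is a $(\B_\K,\A_\K)$-equivalence bimodule, and
$Q$, $e$, $\rho$, $\tau$ are as in \eqref{eq:rho}. We fix $k\ge0$ with
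$\lambda^ke\in M_n(\A)$.

\subsection{The underlying diffeomorphism}

By Morita theory, $J\mapsto J^\sharp=PJQ=\{b:\rho(b)\in M_n(J)\}$ is an
isomorphism from the lattice of two-sided ideals of $\A_\K$ to that of
$\B_\K$, and it preserves primes. We also write $\sharp$ for its inverse.

\begin{proposition}\label{prop:homeo}
There is a homeomorphism $\psi:M\to M'$ with $J_x^\sharp=J_{\psi(x)}$ for all
$x\in M$.
\end{proposition}
\begin{proof}
Fix $x$. Let $L$ be the right $\hat\A_x$-module generated by the Taylor series
of the columns of all $\rho(b)$, $b\in\B$. By Lemma~\ref{lem:bounded} it lies
in some $\lambda^{-k'}\hat\A_x^n$, so it is finitely generated. It is a left
$\B$-module, and an element of $\B$ that annihilates it lies in $J_x^\sharp$.

The quotient $L/L\m_x$ is a finite-dimensional module over
$\B/\lambda\B=C^\infty(M')$. Its composition factors are characters, and hence
evaluations at the points of a finite set $Y\subseteq M'$. Each
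$L\m_x^j/L\m_x^{j+1}$ is a quotient of finitely many copies of this
$\B$-module. So $L/L\m_x^j$ is annihilated by a power of the ideal
$\m_Y=\{b\in\B:b_0|_Y=0\}$.

Let $J_Y\subseteq\B$ consist of the series that are flat on $Y$. Choose a
function $f$ which vanishes exactly on $Y$ and equals $|y|^2$ in coordinates
centred at each point of $Y$. For $b\in J_Y$, the function $b_0/f$ is smooth and
flat on $Y$, and $b-f\star'(b_0/f)\in\lambda J_Y$. Thus $J_Y=\m_YJ_Y$, and
$J_Y$ annihilates every $L/L\m_x^j$. By Lemma~\ref{lem:weight},
$\bigcap_jL\m_x^j=0$. Therefore
$J_x^\sharp\supseteq J_Y[\lambda^{-1}]\supseteq\prod_{x'\in Y}J_{x'}$.

Since $J_x^\sharp$ is prime, it contains some $J_{x'}$. By symmetry,
$J_{x'}^\sharp$ contains some $J_{x''}$. Then
$J_x\supseteq J_{x'}^\sharp\supseteq J_{x''}$, which forces $x''=x$ and
$J_x^\sharp=J_{x'}$. This defines a bijection $\psi$. It is a homeomorphism
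because $x$ lies in the closure of a set $Z$ if and only if
$J_x\supseteq\bigcap_{z\in Z}J_z$.
\end{proof}

It follows that $\rho$ and $\tau$ are local with respect to $\psi$, and they
raise pole orders by a bounded amount. So they can be restricted to
$\psi(W)$ and $W$, for any open set $W\subseteq M$, and \eqref{eq:identities}
still holds. We obtain a $(\B_\K(\psi(W)),\A_\K(W))$-equivalence bimodule
$P(W)$ with inverse $Q(W)$. The results of this subsection apply to these
restrictions too. When working locally we may therefore assume that the star
products are tame. Equivalence transformations do not change pole orders, so
this does not affect $k$.

\begin{lemma}\label{lem:order}
Let $p\in P$ and $q\in Q$. If $\lambda^kqp\in\A$, then $\lambda^kpq\in\B$, and
for all $x\in M$ and $m\geq0$ the Taylor expansions satisfy
\[
  \lambda^kq\,\m_{\psi(x)}^m\,p\subseteq\m_x^m,\qquad
  \lambda^kp\,\m_x^m\,q\subseteq\m_{\psi(x)}^m.
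\]
\end{lemma}
\begin{proof}
The quotient $\hat P=P/PJ_x$ is an equivalence bimodule for
$\hat\B_{\psi(x)}[\lambda^{-1}]$ and $\hat\A_x[\lambda^{-1}]$. By
Lemma~\ref{lem:bounded}, it is bounded for the $\lambda$-adic norms. So
$\nu_x(qp)=\nu_{\psi(x)}(pq)$ by Lemma~\ref{lem:norm}, which gives the first
claim.

We may assume that $q_0=\lambda^kq$ is nonzero modulo $J_x$. By the same lemma,
\[
  L=\{p'\in\hat P:q_0p'\in\hat\A_x\}=\{p'\in\hat P:p'q_0\in\hat\B_{\psi(x)}\}.
\]
This is a $(\hat\B_{\psi(x)},\hat\A_x)$-bimodule containing $p$, and
$L/\lambda L$ is isomorphic on each side to a nonzero ideal in a power series
ring. The isomorphism of Lemma~\ref{lem:normal} preserves the maximal ideals,
so $\m_{\psi(x)}L=L\m_x$. Hence
$q_0\m_{\psi(x)}^mp\subseteq q_0L\m_x^m\subseteq\m_x^m$. The other inclusion
follows in the same way.
\end{proof}

\begin{proposition}\label{prop:diffeo}
The map $\psi$ is a diffeomorphism. Identify $M'$ with $M$ by $\psi$, and
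suppose that both star products are tame in some chart. If
$\lambda^kqp\in\A$, then in this chart the maps $b\mapsto\lambda^kqbp$ and
$a\mapsto\lambda^kpaq$ have the form $\sum_{r\ge0}\lambda^rD_r$, where $D_r$ is
a differential operator of order at most $4r+1$. In particular this holds for
$\lambda^k\rho$ and $\lambda^k\tau$.
\end{proposition}
\begin{proof}
Let $b\in C^\infty(M')$ and $f=b\circ\psi$. We show that $f$ is smooth near a
given point $x_0$, where we take $\star$ to be tame. As $e\notin M_n(J_{x_0})$,
there are $i,j,\gamma,r$ with $\partial^\gamma(q_ip_j)_r(x_0)\neq0$. The
functions
\[
  c_m(x)=\partial^\gamma(q_ib^mp_j)_r(x)
\]
are smooth, where $b^m$ is the star power, and $c_0\ne0$ near $x_0$.

Fix $x$ near $x_0$, and put $D=|\gamma|+2(r+k)$. Regarding $f(x)$ as a
constant, we have $b-f(x)\in\m_{\psi(x)}$. By Lemmas~\ref{lem:order} and
\ref{lem:weight}, $\partial^\gamma(q_i(b-f(x))^mp_j)_r$ vanishes at $x$ for
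$m>D$. This says that the formal series $\exp(-sf(x))\sum_mc_m(x)s^m/m!$ is a
polynomial in $s$ of degree at most $D$. Write it as
$c_0(x)\prod_{h=1}^D(1-a_h(x)s)$. Then
\[
  \log\sum_{m\geq0}\frac{c_m(x)}{c_0(x)}\frac{s^m}{m!}
  =sf(x)-\sum_{m\ge1}\frac{s^m}{m}\sum_{h=1}^Da_h(x)^m.
\]
The coefficients on the left are smooth in $x$. So $f-\sum_ha_h$ is smooth, and
so is $\sum_ha_h^m$ for every $m\ge2$. By Lemma~\ref{lem:powersums}, $f$ is
smooth. Hence $\psi$ is smooth, and by symmetry so is $\psi^{-1}$.

By Lemma~\ref{lem:order} with $m=0$, the two maps in the statement have the
form $\sum_{r\geq0}\lambda^rD_r$ with linear maps $D_r$. If a function $f$
vanishes at $x$ together with its derivatives of order at most $4r+1$, then its
Taylor series lies in $\Fil^{4r+2}\subseteq\m_x^{2r+1}$. Its image lies in
$\m_x^{2r+1}\subseteq\Fil^{2r+1}$, so $(D_rf)(x)=0$. Thus $D_r$ is a
differential operator of order at most $4r+1$. Its coefficients are smooth
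because it takes polynomials to smooth functions.
\end{proof}

From now on we identify $M'$ with $M$ by $\psi$.

\subsection{Approximate frames}

In this subsection and the next we work in a chart in which both star products
are tame. We assume that it contains the closed ball $\Omega$ of radius $2$
about $0\in\mathbb R^d$. For a Laurent series $a$ and $x\in\Omega$, put
\[
  \|a\|_{l}(x)=\max\{|\partial^\gamma a_r(x)|:|\gamma|+2r\le l\}.
\]
For matrices we take the maximum over the entries. Tameness gives, at every
point of $\Omega$,
\begin{equation}\label{eq:submult}
  \|ab\|_l\le C_l\|a\|_l\|b\|_l\qquad\text{for series $a,b$ without poles}.
\end{equation}
It is essential that no derivatives are lost here. If $a$ and $b$ have poles of
order at most $m$, then \eqref{eq:submult} holds with $l+2m$ on the right.

We use Robinson's asymptotic fields \cite{LR}. Let $\eps_j\to0$ be a sequence
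of positive numbers, and fix a free ultrafilter on the indices; ``almost all
$j$'' refers to it. Consider the complex sequences with $|c_j|\le\eps_j^{-s}$
for some $s$ and almost all $j$. Divide this ring by the ideal of sequences
such that, for every $s$, $|c_j|\le\eps_j^s$ for almost all $j$. The quotient
$F$ is a field, complete for the non-archimedean absolute value
\[
  |[c_j]|_F=\exp\bigl(-\lim\nolimits_j\log|c_j|/\log\eps_j\bigr),
\]
where the limit is along the ultrafilter. Let $F^\circ$ be its valuation ring.
For points $x_j\in\Omega$, we define the \emph{Taylor series at $(x_j)$} of a
function $f$ as $\sum_\gamma[\partial^\gamma f(x_j)]\,y^\gamma/\gamma!$. This
is a ring homomorphism into $F^\circ[[y]]$ which commutes with partial
derivatives.

\begin{proposition}\label{prop:approx}
For every $l\geq0$ there is a $\delta_l>0$ with the following property. If
$|x|\le1$ and $0<\eps<\delta_l$, then there are a column $u$ and a row
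$\bar v$, whose entries are polynomials in the coordinates and in $\lambda$,
such that on the ball $B(x,\eps)$
\[
  \|u\|_l,\ \|\bar v\|_l\le\eps^{-1},\qquad
  \|u\bar v-\lambda^ke\|_l,\ \|\bar vu-\lambda^k\|_l\le\eps^l.
\]
\end{proposition}
\begin{proof}
Suppose that this fails for a sequence $(x_j,\eps_j)$ with $\eps_j\to0$, and
form the field $F$. Put $w=2l+1$ and $t=[\eps_j^{1/(6w)}]$, so that $|t|_F<1$.
Substitute
\[
  y=tz,\qquad \lambda=t^5\mu.
\]
Then $F^\circ[[y,\lambda]]$ lies in the unit ball of the Tate algebra
$F\langle z,\mu\rangle$, on which $\partial/\partial y_i$ has norm
$|t|_F^{-1}$. Take a polydifferential operator of total order $o$ and replace
its coefficients by their Taylor series at $(x_j)$. The result is a multilinear
operator on $F\langle z,\mu\rangle$ of norm at most $|t|_F^{-o}$. This
construction respects composition, by the Leibniz rule.

The term of order $r$ in either star product gets norm at most $|t|_F^{3r}$. By
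Proposition~\ref{prop:diffeo}, the term of order $r$ in $\lambda^k\rho$ or
$\lambda^k\tau$ gets norm at most $|t|_F^{r-1}$. So all four series converge in
operator norm, and the formal identities between them remain valid. The two
star products thus define deformed Tate algebras $S$ and $S'$ in the sense of
Appendix~\ref{sec:tate}, and Taylor expansion is a homomorphism from $\A$ to
the unit ball of $S$. The map $\rho$ remains multiplicative and
\eqref{eq:identities} holds. We obtain an
$(S'[\mu^{-1}],S[\mu^{-1}])$-equivalence bimodule. It is bounded for the Gauss
norms and for the $\mu$-adic norms, since $\lambda^k\rho$ and $\lambda^k\tau$
are bounded $F[\mu]$-linear operators on the Tate algebra.

By Theorem~\ref{thm:tate}, there are a column $u$ and a row $\bar v$ over
$S[\mu^{-1}]$ with $u\bar v=\lambda^ke$ and $\bar vu=\lambda^k$. Both norms are
multiplicative, and each product $u_i\bar v_{i'}$ lies in the unit ball of $S$.
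Multiply $u$ by a suitable $c\mu^m$, with $c\in F^\times$ and $m\in\Z$, and
multiply $\bar v$ by its inverse. We can then assume that all entries of $u$
and $\bar v$ lie in the unit ball of $S$.

The coefficient of $y^\gamma\lambda^r$ in such an entry has absolute value at
most $|t|_F^{-|\gamma|-5r}$. If the weight is at most $w$, this is at most
$|[\eps_j^{-1/2}]|_F$. Choose representatives for the finitely many
coefficients of weight at most $w$. They define polynomials $u^j$ and
$\bar v^j$ in $\lambda$ and in the coordinates $y$ centred at $x_j$. For almost
all $j$ their coefficients are bounded by $\eps_j^{-2/3}$, which gives the
first required estimate.

Let $h^j$ be $u^j\bar v^j-\lambda^ke$ or $\bar v^ju^j-\lambda^k$. By
\eqref{eq:submult}, $\|h^j\|_{w+1}\le C\eps_j^{-4/3}$ on $\Omega$. The terms of
weight at most $w$ in a tame product depend only on the terms of weight at most
$w$ in the factors. So the Taylor coefficients of $h^j$ at $x_j$ of weight at
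most $w$ represent $0\in F$. Taylor's formula now gives
$\|h^j\|_l\le C\eps_j^{w-l+1-4/3}\le\eps_j^l$ on $B(x_j,\eps_j)$ for almost all
$j$. This contradicts the choice of $(x_j,\eps_j)$.
\end{proof}

The following terminology is borrowed from Colombeau. Consider a family of
Laurent series of uniformly bounded pole order, each attached to a scale $\eps$
and a set $X\subseteq\Omega$. It is \emph{moderate} if for every $l$ there is
an $s$ such that $\|a\|_l\le\eps^{-s}$ on $X$ whenever $\eps$ is small enough.
It is \emph{negligible}, written $a\approx0$, if for all $l$ and $s$ we have
$\|a\|_l\le\eps^s$ on $X$ whenever $\eps$ is small enough.

Given a sequence of members of a moderate family with $\eps_j\to0$, and points
$x_j\in X_j$, we can form the Taylor series $\hat a\in F[[y]]((\lambda))$ at
$(x_j)$. This respects star products. The family is negligible if and only if
$\hat a=0$ for all such sequences.

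Apply Proposition~\ref{prop:approx} with $l=l(\eps)$ tending to infinity slowly
as $\eps\to0$, and put $v=\lambda^{-k}\bar v$. We obtain moderate families
$u_\iota$ and $v_\iota$, indexed by the small balls $\iota=B(x,\eps)$ with
$|x|\leq1$, such that
\begin{equation}\label{eq:approx}
  u_\iota\text{ and }\lambda^kv_\iota\text{ have no poles},\qquad
  u_\iota v_\iota\approx e\text{ and }v_\iota u_\iota\approx1\text{ on }\iota.
\end{equation}
We fix these families. The next lemma is an approximate form of
\eqref{eq:units}.

\begin{lemma}\label{lem:index}
Let $g$ and $g'$ be moderate families on nonempty connected sets $X$, with
poles of order at most $k$ and $g'g\approx1$. For small $\eps$ there are
integers $\ind g\in[-k,k]$ such that $[\lambda^{-\ind g}g]_-\approx0$. If $g$,
$g_1$ and $g_2$ are three such families, and $g\approx g_1g_2$ on nonempty
subsets of their common domains, then $\ind g=\ind g_1+\ind g_2$ for small
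$\eps$.
\end{lemma}
\begin{proof}
Along any sequence we have $\hat g'\hat g=1$. Since $F[[y]]$ is a domain,
$\hat g$ and $\hat g'$ have opposite orders $\nu$ and $-\nu$ in $\lambda$, with
$|\nu|\le k$, and their leading coefficients are mutually inverse. Hence, for
almost all $j$, the pointwise products satisfy
\begin{equation}\label{eq:index}
  |g_\nu g'_{-\nu}-1|<\tfrac14,\qquad
  |g_rg'_{-r}|<\tfrac14\quad(r\neq\nu)
\end{equation}
at $x_j$. The sequence was arbitrary. So for small $\eps$, every point of $X$
has a unique $\nu$ satisfying \eqref{eq:index}. This $\nu$ is locally constant,
hence constant on $X$, and we call it $\ind g$. Along every sequence it equals
the order of $\hat g$ for almost all $j$. Both assertions follow, since orders
add in $F[[y]]((\lambda))$.
\end{proof}

\subsection{Local frames}

\begin{theorem}\label{thm:local}
Every point of $M$ has an open neighbourhood $W$ with elements $u\in P(W)$ and
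$v\in Q(W)$ such that $vu=1$ and $uv=e$. The entries of $u$ and $v$ have poles
of order at most $2k$.
\end{theorem}
\begin{proof}
Let the point be the origin of our chart. Put $\eps_j=2^{-2^j}$, so that
\begin{equation}\label{eq:scales}
  \eps_{j+1}=\eps_j^2,\qquad \prod_{i<j}\eps_i\ge\eps_j.
\end{equation}
A ball of radius $\eps_j$ is said to have \emph{level} $j$. Two balls are
\emph{adjacent} if they meet and their levels differ by at most one. For
adjacent balls it does not matter which of the two radii is used as the scale.

By \eqref{eq:approx}, $(v_\kappa u_\iota)(v_\iota u_\kappa)\approx1$ on the
convex set $\iota\cap\kappa$. So at high levels Lemma~\ref{lem:index} defines
an integer $\nu(\iota,\kappa)=\ind(v_\iota u_\kappa)\in[-k,k]$ for adjacent
balls. Since
$v_\iota u_{\kappa}\approx(v_\iota u_{\sigma})(v_{\sigma}u_{\kappa})$, we have
\begin{equation}\label{eq:cocycle}
  \nu(\iota,\kappa)=\nu(\iota,\sigma)+\nu(\sigma,\kappa)
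\end{equation}
for pairwise adjacent balls with a common point. In particular
$\nu(\iota,\iota)=0$ and $\nu(\kappa,\iota)=-\nu(\iota,\kappa)$.

\smallskip
\emph{Step 1: removing the powers of $\lambda$.}
Let $j_0$ be large, and let $Z$ be the closed ball of radius $\eps_{j_0}/2$
about $0$. We use only the ball $o=B(0,\eps_{j_0})$ and the balls
$B(x,\eps_j)$ with $x\in Z$ and $j>j_0$. The \emph{parent} of
$B(x,\eps_{j+1})$ is $B(x,\eps_j)$ if $j>j_0$, and it is $o$ if $j=j_0$. Every
ball other than $o$ is contained in its parent. Define $m(o)=0$, and
$m(\kappa)=m(\iota)-\nu(\iota,\kappa)$ if $\iota$ is the parent of $\kappa$. We
claim that
\begin{equation}\label{eq:coboundary}
  \nu(\iota,\kappa)=m(\iota)-m(\kappa)\qquad\text{for all adjacent }\iota,\kappa.
\end{equation}
Suppose that this holds when both balls have level $j$, as it does for $j=j_0$.
If $\iota$ has level $j$ and $\kappa$ has level $j+1$, apply
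\eqref{eq:cocycle} with $\sigma$ the parent of $\kappa$. If both have level
$j+1$, apply \eqref{eq:cocycle} with the same $\sigma$, and use the previous
case. This proves the claim.

Put $\bu_\iota=\lambda^{m(\iota)}u_\iota$ and
$\bv_\iota=\lambda^{-m(\iota)}v_\iota$. For adjacent balls put
$G_{\iota\kappa}=[\bv_\iota\bu_\kappa]_+$. By \eqref{eq:coboundary},
$\bv_\iota\bu_\kappa=\lambda^{-\nu(\iota,\kappa)}v_\iota u_\kappa$. Hence
$G_{\iota\kappa}$ is moderate and $[\bv_\iota\bu_\kappa]_-\approx0$ on
$\iota\cap\kappa$. Also $eu_\kappa\approx u_\kappa$ and
$v_\iota e\approx v_\iota$ by \eqref{eq:approx}. So, as long as
$|m(\iota)|,|m(\kappa)|\le2k$,
\begin{equation}\label{eq:transition}
  \bu_\iota G_{\iota\kappa}\approx\bu_\kappa,\qquad
  G_{\iota\kappa}\bv_\kappa\approx\bv_\iota\qquad\text{on }\iota\cap\kappa.
\end{equation}
These estimates involve only the fixed families \eqref{eq:approx} and finitely
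many powers of $\lambda$. Their exponents and thresholds are therefore
independent of $j_0$.

\smallskip
\emph{Step 2: if $j_0$ is large, then $|m|\le k$.}
Let $\iota_{j_0}=o,\dots,\iota_J$ be a chain in which each ball is the parent
of the next, and let $x$ be the centre of $\iota_J$. Assume inductively that
$|m(\iota_j)|\le k$ for $j<J$. Then $|m(\iota_J)|\le2k$, so
\eqref{eq:transition} applies along the chain. Put
\[
  H_j=G_{\iota_j\iota_{j-1}}\cdots G_{\iota_{j_0+1}\iota_{j_0}},\qquad
  H_{j_0}=1.
\]
Fix $l$. By \eqref{eq:submult} and \eqref{eq:scales}, if $j_0$ is large then
$\|H_j\|_l(x)\le\eps_j^{-s}$, with $s$ depending only on $l$. Moreover
\[
  \bu_{\iota_{j+1}}H_{j+1}-\bu_{\iota_j}H_j
  =(\bu_{\iota_{j+1}}G_{\iota_{j+1}\iota_j}-\bu_{\iota_j})H_j.
\]
Summing over $j$, we see that for any given $l$ and $s'$,
\[
  \|\bu_{\iota_J}H_J-u_o\|_l(x)\le\eps_{j_0}^{s'}
\]
once $j_0$ is large, independently of the chain. Multiply on the left by $v_o$.
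Since $v_o$ is moderate and $v_ou_o\approx1$, the coefficient of $\lambda^0$ in
$v_o\bu_{\iota_J}H_J$ is nonzero at $x$. But this series has order at least
$m(\iota_J)-k$. Hence $m(\iota_J)\le k$.

In the same way, the coefficient of $\lambda^0$ in
$G_{\iota_{j_0}\iota_{j_0+1}}\cdots G_{\iota_{J-1}\iota_J}\bv_{\iota_J}u_o$ is
nonzero at $x$. This series has order at least $-m(\iota_J)-k$, so
$m(\iota_J)\ge-k$. This completes the induction.

\smallskip
\emph{Step 3: patching.}
Let $I_{j_0}=\{o\}$. For $j>j_0$, choose a finite set $I_j$ of balls of level
$j$, and functions $\chi_\kappa\in C_0^\infty(\kappa)$ for $\kappa\in I_j$, with
$\sum_\kappa\chi_\kappa=1$ near $Z$. We can arrange that the $\chi_\kappa$ form
a moderate family and that $|I_j|\le C\eps_j^{-d}$, uniformly in $j_0$. For
instance, take as centres a maximal $\eps_j/4$-separated subset of $Z$, and use
rescaled bump functions.

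Define series without poles by $a_o=b_o=1$ and, for $\kappa\in I_{j+1}$,
\[
  a_\kappa=\sum_{\iota}G_{\kappa\iota}\,a_\iota\,\chi_\kappa,\qquad
  b_\kappa=\sum_{\iota}\chi_\kappa\,b_\iota\,G_{\iota\kappa}.
\]
The sums run over the $\iota\in I_j$ that meet $\kappa$. For $\iota\ne o$, the
series $a_\iota$ and $b_\iota$ are supported in $\iota$, and $Z\subseteq o$. So
on $Z$ the factors $G$ are only used on intersections of adjacent balls. By
\eqref{eq:submult}, passing from $j$ to $j+1$ multiplies
$\sum_{\iota\in I_j}\sup_Z\|a_\iota\|_l$ by at most $\eps_j^{-s}$ for large
$j$, where $s$ depends only on $l$. The same holds for the $b_\iota$. By
\eqref{eq:scales},
\begin{equation}\label{eq:growth}
  \sum_{\iota\in I_j}\sup_Z\|a_\iota\|_l,\quad
  \sum_{\iota\in I_j}\sup_Z\|b_\iota\|_l\ \le\ C(l,j_0)\,\eps_j^{-s},
\end{equation}
and we can take $C(l,j_0)=1$ if $j_0$ is large in terms of $l$.

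Now set $p^j=\sum_{\iota\in I_j}\bu_\iota a_\iota$ and
$q^j=\sum_{\iota\in I_j}b_\iota\bv_\iota$. By Step~2 these have poles of order
at most $2k$. On $Z$ we have
\begin{align*}
  p^{j+1}-p^j&=\sum_{\kappa,\iota}
     (\bu_\kappa G_{\kappa\iota}-\bu_\iota)\,a_\iota\,\chi_\kappa,\\
  q^{j+1}-q^j&=\sum_{\kappa,\iota}
     \chi_\kappa\,b_\iota\,(G_{\iota\kappa}\bv_\kappa-\bv_\iota),
\end{align*}
with sums over adjacent $\kappa\in I_{j+1}$ and $\iota\in I_j$. By
\eqref{eq:transition} and \eqref{eq:growth}, both differences are negligible at
the scale $\eps_j$. So $p^j$ and $q^j$ converge on $Z$ in every seminorm
$\|\cdot\|_l$. Their limits $p$ and $q$ have smooth coefficients on the
interior $W$ of $Z$.

By the same estimates, $ep^j-p^j$ and $q^je-q^j$ tend to zero, so $p\in P(W)$
and $q\in Q(W)$. Likewise
\[
  [q^jp^j]_-=\Bigl[\sum_{\iota,\kappa\in I_j}
     b_\iota\,[\bv_\iota\bu_\kappa]_-\,a_\kappa\Bigr]_-\longrightarrow0,
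\]
so $qp\in\A(W)$. Finally, for any given $l$ and $s'$, the seminorms
$\|p-u_o\|_l$ and $\|q-v_o\|_l$ are at most $\eps_{j_0}^{s'}$ once $j_0$ is
large. As $u_o$ and $v_o$ are moderate and $v_ou_o\approx1$, we may fix $j_0$
so that $(qp)_0$ vanishes nowhere on $W$. Then $qp$ is a unit of $\A(W)$.

Put $u=p$ and $v=(qp)^{-1}q$, so that $vu=1$. The element $\tau(uv)$ is an
idempotent of $\B_\K(W)$. Its Taylor series at each point is a nonzero
idempotent in a domain, hence equal to $1$. So $uv=e$.
\end{proof}

\subsection{The classification of equivalence bimodules}

\begin{theorem}\label{thm:main}
Let $\A$ and $\B$ be star product algebras on manifolds $M$ and $M'$. Then
$(\E,\xi)\mapsto\E\otimes_\A\Lambda_\xi$ is a bijection
\[
  \Pic(\B,\A)\times\Hb(M,\Z)\longrightarrow\Pic(\B_\K,\A_\K).
\]
In particular, $\A_\K$ and $\B_\K$ are Morita equivalent over $\C((\lambda))$
if and only if $\A$ and $\B$ are Morita equivalent over $\C[[\lambda]]$.
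\end{theorem}
\begin{proof}
Let $P$ be given, and identify $M'$ with $M$ by its diffeomorphism $\psi$.
Every open cover of a $d$-manifold has a refinement consisting of $d+1$
families of pairwise disjoint open sets. The bound on the poles in
Theorem~\ref{thm:local} is uniform, so we may take the union of each family. We
obtain a finite open cover $\{W_\alpha\}$ with frames $u_\alpha\in P(W_\alpha)$
and $v_\alpha\in Q(W_\alpha)$. Put
\[
  T_\alpha(b)=v_\alpha\rho(b)u_\alpha,\qquad g_{\alpha\beta}=v_\alpha u_\beta.
\]
Each $T_\alpha$ is an isomorphism $\B_\K(W_\alpha)\to\A_\K(W_\alpha)$. As
$v_\alpha u_\alpha=1$, Lemma~\ref{lem:order} and Proposition~\ref{prop:diffeo}
apply to it with exponent $0$. So it is a power series of differential
operators which preserves each $\m_x$. Its leading term is therefore the
identity, and it is an equivalence transformation. Thus
$(T_\alpha,g_{\alpha\beta})$ are gluing data, and $p\mapsto(v_\alpha p)$ is an
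isomorphism from $P$ to the bimodule they define.

By \eqref{eq:units},
$g_{\alpha\beta}=\lambda^{\xi_{\alpha\beta}}g^0_{\alpha\beta}$ with a bounded
integer cocycle $\xi$. Locally constant powers of $\lambda$ are central, so
$(T_\alpha,g^0_{\alpha\beta})$ are integral gluing data. They define a
$(\B,\A)$-equivalence bimodule $\E$, and multiplication of local components
gives $\E\otimes_\A\Lambda_\xi\cong P$. This proves surjectivity.

For injectivity, note first that every $(\B,\A)$-equivalence bimodule $\E$
comes from integral gluing data. Indeed, for $P=\E[\lambda^{-1}]$ we can choose
$e\in M_n(\A)$ with $\E=e\A^n$. Then $k=0$, and the frames of
Theorem~\ref{thm:local} have no poles.

Now suppose that $\E\otimes\Lambda_\xi\cong\E'\otimes\Lambda_{\xi'}$. The
diffeomorphism $\psi$ depends only on the isomorphism class, and twisting by
$\Lambda_\xi$ does not change it. So we can describe $\E$, $\E'$, $\xi$ and
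$\xi'$ on one finite cover of $M$. Lemma~\ref{lem:glue} provides units
$c_\alpha$ satisfying \eqref{eq:iso}. Write
$c_\alpha=\lambda^{\nu_\alpha}c_\alpha^0$ as in \eqref{eq:units}. Comparing
orders gives $\xi'_{\alpha\beta}-\xi_{\alpha\beta}=\nu_\alpha-\nu_\beta$, so the
classes $\xi$ and $\xi'$ agree. The units $c^0_\alpha$ then satisfy
\eqref{eq:iso} for the integral data, so $\E\cong\E'$.
\end{proof}

\section{Application}\label{sec:applic}

\subsection{Characteristic classes}

For a star product $\star$ on a symplectic manifold $(M,\omega)$, let
$c(\star)\in\frac{1}{\im\lambda}[\omega]+\HdR^2(M)[[\lambda]]$ be its
characteristic class, normalized as in \cite{BW}. Let $\HdR^2(M,\Z)$ be the
image of integral cohomology in $\HdR^2(M)$. By \cite[Thm.~3.1]{BW}, the
endomorphisms of a deformed line bundle $L$ over $\star$ form a star product
with class $c(\star)+2\pi\im\,c_1(L)$. By \cite[Cor.~3.2]{BW}, Morita
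equivalence over $\C[[\lambda]]$ is characterized by \eqref{eq:integrality}.
Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:symplectic}
Two star products $\star$ and $\star'$ on symplectic manifolds $M$ and $M'$
define Morita equivalent algebras over $\C((\lambda))$ if and only if
$c(\psi^*\star')-c(\star)\in2\pi\im\,\HdR^2(M,\Z)$ for some symplectomorphism
$\psi:M\to M'$.
\end{corollary}

On cotangent bundles, \cite{BW} interprets this condition as Dirac's
quantization of magnetic charge. The corollary shows that the condition cannot
be avoided by dividing by $\lambda$.

On a general manifold, a star product has a \emph{Kontsevich class}, which is
the class of a formal Poisson structure
$\Pi=\lambda\Pi_1+\lambda^2\Pi_2+\cdots$ modulo formal diffeomorphisms
\cite{Ko}. A closed two-form $\beta$ acts on these classes by the gauge
transformation $\Pi^\sharp\mapsto\Pi^\sharp(\id+\beta^\flat\Pi^\sharp)^{-1}$.
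By \cite{Bu}, Morita equivalence classes over $\C[[\lambda]]$ are the orbits of
diffeomorphisms and line bundles. By \cite[Thm.~3.11]{BDW}, a line bundle $L$
acts by the gauge transformation with class $2\pi\im\,c_1(L)$. Hence we obtain:

\begin{corollary}\label{cor:poisson}
Two star products $\star$ and $\star'$ on arbitrary Poisson manifolds $M$ and
$M'$ define Morita equivalent algebras over $\C((\lambda))$ if and only if, for
some diffeomorphism $\psi:M\to M'$, the Kontsevich classes of $\star$ and
$\psi^*\star'$ differ by a gauge transformation with
$[\beta]\in2\pi\im\,\HdR^2(M,\Z)$.
\end{corollary}

\subsection{Picard groups}

Write $\Pic(\A)=\Pic(\A,\A)$, and similarly for $\A_\K$. The tensor product of
two bimodules with gluing data is obtained by composing the data. So
$\xi\mapsto\Lambda_\xi$ is a homomorphism, and conjugation by $\E\in\Pic(\A)$
acts on its image through the diffeomorphism of $\E$. Theorem~\ref{thm:main}
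gives:

\begin{corollary}
For every star product algebra,
$\Pic(\A_\K)\cong\Hb(M,\Z)\rtimes\Pic(\A)$.
\end{corollary}

In the symplectic case there is a more explicit answer, which is the analogue
over $\K$ of the description of $\Pic(\A)$ in \cite{BW2}.

\begin{corollary}
Let $\star$ be a star product on a compact symplectic manifold $M$. Let $\Gamma$
be the group of symplectomorphisms $\psi$ with
$\psi^*c(\star)-c(\star)\in2\pi\im\,\HdR^2(M,\Z)$. There is an exact sequence
\[
  1\longrightarrow\check{\mathrm H}^1(M,\K^\times)\longrightarrow\Pic(\A_\K)
  \longrightarrow\Gamma\longrightarrow1.
\]
\end{corollary}
\begin{proof}
The map $P\mapsto\psi$ is a homomorphism, by its definition in
Proposition~\ref{prop:homeo}. By Theorem~\ref{thm:main}, its image is the same
as for $\Pic(\A)$, and this is $\Gamma$ by \cite[Thm.~3.1]{BW}.

If $\psi=\id$, we take gluing data on a finite good cover. On a contractible
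open subset of a symplectic manifold, every self-equivalence of $\star$ is
conjugation by a unit \cite{GR}. So by \eqref{eq:iso} we may assume that
$T_\alpha=\id$. The $g_{\alpha\beta}$ are then central, which means that they
are locally constant with values in $\K^\times$. The same holds for the units
$c_\alpha$ in \eqref{eq:iso}. Hence the kernel is
$\check{\mathrm H}^1(M,\K^\times)$.
\end{proof}

\appendix

\section{Bimodules over deformed Tate algebras}\label{sec:tate}

Let $F$ be a complete, nontrivially valued non-archimedean field, with
valuation ring $F^\circ$ and residue field $\tilde F$. The Tate algebra
$F\langle z_1,\dots,z_d,\mu\rangle$ consists of the power series whose
coefficients tend to zero. Its Gauss norm $\|\cdot\|$ is the maximum of the
absolute values of the coefficients. Tate algebras are Noetherian and factorial
\cite[\S5.2.6]{BGR}. We write $a\cdot b$ for the commutative product.

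\begin{definition}
A \emph{deformed Tate algebra} $S$ is the Banach space $F\langle z,\mu\rangle$
with an associative $F[\mu]$-bilinear product with unit $1$, such that for some
$\theta<1$
\[
  ab-a\cdot b\in\mu S,\qquad \|ab-a\cdot b\|\le\theta\|a\|\|b\|.
\]
\end{definition}

Similar algebras over discretely valued fields are studied in \cite{AW}. Our
valuation is not discrete, so we prove what we need directly. For a left or
right submodule $N\subseteq S^n$ with the maximum norm, let $\tilde N$ be its
closed unit ball modulo its open unit ball. Then $O=\tilde S=\tilde F[z,\mu]$
is a commutative polynomial ring, and $\tilde N$ is a submodule of $O^n$. Also
$S/\mu S=F\langle z\rangle$. So the Gauss norm and the $\mu$-adic norm are
multiplicative, and both extend to $S[\mu^{-1}]$. The next two lemmas are
stated for left modules and hold equally for right modules. The first is the
usual division algorithm.

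\begin{lemma}\label{lem:division}
Let $x_1,\dots,x_m\in N$ have norm one, and suppose that their reductions
generate $\tilde N$. Every $x\in S^n$ can be written as $x=\sum_ia_ix_i+r$ with
$\|a_i\|\le\|x\|$, where either $r=0$ or the reduction of $r$, rescaled to norm
one, is not in $\tilde N$. In particular $r=0$ for $x\in N$, and $S$ is
Noetherian.
\end{lemma}
\begin{proof}
Fix a monomial order on $O^n$. After adjoining linear combinations of the $x_i$
with coefficients of norm at most one, we may assume that the reductions form a
Gr\"obner basis of $\tilde N$. Let $x_i'$ be the finite sum of the terms of norm
one in $x_i$. Choose $\theta'<1$ larger than $\theta$ and than all
$\|x_i-x_i'\|$.

The leading coefficients of the $x_i'$ are units of $F^\circ$. Approximate $x$
by a polynomial, and divide this by the $x'_i$ in the commutative polynomial
ring. We get $x=\sum_ia_ix_i+r+x^{(1)}$ with $\|a_i\|,\|r\|\le\|x\|$ and
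$\|x^{(1)}\|\le\theta'\|x\|$, where no monomial of $r$ is the leading monomial
of an element of $\tilde N$. Repeat this with $x^{(1)}$, and sum the resulting
series.
\end{proof}

Let $\delta:N\to N'$ be an $S$-linear map of norm at most one between
submodules of finite free modules, with reduction $\tilde\delta$. There are
inclusions of $O$-modules
\begin{equation}\label{eq:inclusions}
  \widetilde{\ker\delta}\subseteq\ker\tilde\delta,\qquad
  \img\tilde\delta\subseteq\widetilde{\img\delta}.
\end{equation}

\begin{lemma}\label{lem:strict}
\begin{enumerate}
\item If the first inclusion in \eqref{eq:inclusions} is an equality, so is the
  second.
\item If the second becomes an equality after localizing at a prime $\p$ of
  $O$, so does the first.
\item If $N\xrightarrow{\delta}N'\to N''$ is a complex of such maps whose
  reduction is exact at $\tilde N'$ after localizing at $\p$, then
  $(\widetilde{\ker\delta})_\p=(\ker\tilde\delta)_\p$.
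\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x=\delta c$ have norm one. Replace $c$ by its remainder upon division
by $\ker\delta$. If $\|c\|>1$, its rescaled reduction lies in
$\ker\tilde\delta=\widetilde{\ker\delta}$, which is impossible. So
$\tilde x=\tilde\delta\tilde c$.

(2) Choose $s\in S$ of norm one with $\tilde s\notin\p$ and
$\tilde s\,\widetilde{\img\delta}\subseteq\img\tilde\delta$. Let $x_i$ be
generators of $\img\delta$ as in Lemma~\ref{lem:division}. Then
$sx_i=\delta c_i+x_i'$ with $\|c_i\|\le1$ and $\|x_i'\|<1$. For
$x=\sum_ia_ix_i$ with $\|a_i\|\le\|x\|$, we get
\[
  sx=\delta\Bigl(\sum_ia_ic_i\Bigr)+\sum_i\bigl(a_ix_i'+[s,a_i]x_i\bigr).
\]
The last sum lies in $\img\delta$ and has norm at most $\theta'\|x\|$, for a
fixed $\theta'<1$. By iteration, $s^mx=\delta c+x'$ with $\|c\|\le\|x\|$ and
$\|x'\|\le\theta'^m\|x\|$. By Lemma~\ref{lem:division}, there is a constant $C$
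such that every $x'\in\img\delta$ has a preimage of norm at most $C\|x'\|$. So
for some $m$, and every $x\in\img\delta$, the element $s^mx$ has a preimage of
norm at most $\|x\|$.

Now let $\|c\|\le1$ and $\tilde\delta\tilde c=0$. Then $\|\delta c\|<1$, so
$s^m\delta c=\delta c'$ with $\|c'\|<1$. The element $s^mc-c'$ lies in
$\ker\delta$ and has reduction $\tilde s^m\tilde c$. This proves (2).

(3) The module $\widetilde{\img\delta}$ lies between $\img\tilde\delta$ and the
kernel of $\tilde N'\to\tilde N''$. So (2) applies.
\end{proof}

By Lemma~\ref{lem:division} and part (2), every $N$ has a resolution
$E_\bullet\to N$ by finite free modules, with maps of norm at most one, whose
reduction is a resolution of $\tilde N$. The dual $N^*=\Hom_S(N,S)$ is the
kernel of $E_0^*\to E_1^*$. The induced norm on it is the operator norm, by
Lemma~\ref{lem:division}. Part (3) gives
\begin{equation}\label{eq:dual}
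  \Ext^1_O(\tilde N,O)_\p=0\quad\Longrightarrow\quad
  (\widetilde{N^*})_\p\cong\Hom_O(\tilde N,O)_\p.
\end{equation}

The proof of the next theorem follows the pattern of the homological freeness
criteria for reflexive modules over regular rings, going back to \cite{AG}.

\begin{theorem}\label{thm:tate}
Let $S$ and $S'$ be deformed Tate algebras. Let $P$ be an
$(S'[\mu^{-1}],S[\mu^{-1}])$-equivalence bimodule over $F[\mu,\mu^{-1}]$, with
inverse $Q$. Suppose that $P$ is bounded both for the Gauss norms and for the
$\mu$-adic norms. Then there are $u\in P$ and $v\in Q$ with $vu=1$ and $uv=1$.
\end{theorem}
\begin{proof}
Fix a nonzero $q_0\in Q$. Lemma~\ref{lem:norm}, for the $\mu$-adic norms, shows
that
\[
  L=\{p\in P:q_0p\in S\}=\{p\in P:pq_0\in S'\}.
\]
This is an $(S',S)$-bimodule with $L[\mu^{-1}]=P$. By the same lemma for the
Gauss norms, it has a norm $\|p\|=\|q_0p\|=\|pq_0\|$. So $L$ is isometric both
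to a right ideal of $S$ and to a left ideal of $S'$. Lemma~\ref{lem:normal}
applies to $L/\mu L$ and to $\tilde L$, and it gives
\begin{equation}\label{eq:lift}
  S'/\mu S'\cong\End_S(L/\mu L),\qquad
  \tilde S'\cong\End_O(\tilde L)=O.
\end{equation}
We use the second isomorphism to identify $\tilde S'$ with $O$.

We claim that $L^{**}=L$ isometrically. Since $L$ is finitely generated,
$L^*=\{q\in Q:qL\subseteq S\}$ and $L^{**}=\{p\in P:L^*p\subseteq S\}$. The
element $q_0\in L^*$ has norm one. So every $p\in L^{**}$ lies in $L$, and its
norm in $L^{**}$ is at least $\|q_0p\|=\|p\|$. The opposite inclusion and
inequality are clear.

Since $O$ is factorial, $\tilde L$ is isomorphic to an ideal $I$ which lies in
no prime of height one. Suppose that $I\ne O$, and let $\p$ be a minimal prime
over $I$, of height $h\ge2$. Then $O_\p/I_\p$ has finite nonzero length, so
$I_\p$ has projective dimension $h-1$ over the regular local ring $O_\p$.

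Suppose first that $h\ge3$. Then $\Ext^1_O(I,O)_\p=\Ext^2_O(O/I,O)_\p=0$. By
\eqref{eq:dual}, $(\widetilde{L^*})_\p\cong\Hom_O(I,O)_\p=O_\p$ is free. So we
can apply \eqref{eq:dual} again, now to $L^*$, and
$(\widetilde{L^{**}})_\p$ is free. But this module is $I_\p$, a contradiction.

Suppose next that $h=2$. Then $\Ext^2_O(I,I)_\p=0$, and $\Ext^1_O(I,I)_\p\ne0$
by Nakayama's lemma applied to a minimal resolution. On the other hand,
$\Ext^1_S(L,L)=0$. Indeed, every element of this group is killed by a power of
$\mu$, because $P$ is projective and $L$ is finitely generated over a
Noetherian ring. And $\mu$ acts injectively on it, because
$\Hom_S(L,L)\to\Hom_S(L,L/\mu L)$ is onto by \eqref{eq:lift}.

Take a resolution $E_\bullet\to L$ as above, and consider the complex
$\Hom_S(E_\bullet,L)$, with differentials $\delta^i$. Its terms are left
submodules of finite free $S'$-modules, and its reduction computes
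$\Ext_O^\bullet(I,I)$. By \eqref{eq:lift}, every element of
$\ker\tilde\delta^0=\End_O(\tilde L)$ lifts to $\ker\delta^0$. So
Lemma~\ref{lem:strict}(1) and the vanishing of $\Ext^1_S(L,L)$ give
\[
  \img\tilde\delta^0=\widetilde{\img\delta^0}=\widetilde{\ker\delta^1}.
\]
As $\Ext^2_O(I,I)_\p=0$, Lemma~\ref{lem:strict}(3) gives
$(\widetilde{\ker\delta^1})_\p=(\ker\tilde\delta^1)_\p$. Hence
$\Ext^1_O(I,I)_\p=0$, again a contradiction.

So $\tilde L\cong O$, and $L=uS$ for some $u$ by Lemma~\ref{lem:division}. Then
$u$ is a basis of $P$ as a right module. The dual basis element $v\in Q$
satisfies $vu=1$. Finally, $uv$ is a nonzero idempotent in the domain
$S'[\mu^{-1}]$, so $uv=1$.
\end{proof}

\section{Smoothness of power sums}\label{sec:joris}

We use two published results. Joris' theorem \cite{Jo} states that a function
$f$ on a manifold is smooth if $f^2$ and $f^3$ are smooth. It holds for
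complex-valued functions \cite{DKP}, and the case of several variables reduces
to one variable by \cite{Bo}; see also \cite{Th}.

An extension $R\subseteq R'$ of commutative rings is \emph{subintegral} if it
is integral, bijective on prime spectra, and induces isomorphisms of residue
fields. By Swan \cite[\S2]{Sw}, every element of $R'$ then lies in a subring
obtained from $R$ in finitely many steps, each of which adjoins an element
whose square and cube lie in the preceding ring.

\begin{lemma}\label{lem:powersums}
Let $a_1,\dots,a_D$ be arbitrary complex-valued functions on a manifold. If
$\sum_ia_i^m$ is smooth for every $m\ge2$, then $\sum_ia_i$ is smooth.
\end{lemma}
\begin{proof}
Let $R'$ be the ring of complex symmetric polynomials in $D$ variables. Let $R$
be the subalgebra generated by the power sums of degrees $2,\dots,2D+1$.
Suppose that these power sums agree on two $D$-tuples in an extension field of
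$\C$. If $n_c$ is the difference of the multiplicities of $c$ in the two tuples,
then $\sum_{c\neq0}n_cc^m=0$ for $2\le m\le2D+1$. At most $2D$ values of $c$
occur, so the Vandermonde determinant shows that $n_c=0$ for all $c\ne0$. The
tuples therefore agree up to order.

In particular, the homogeneous generators of $R$ vanish simultaneously only at
the origin, so $R'$ is finite over $R$. The map on spectra is then surjective,
and it is injective on points with values in any algebraically closed field. In
characteristic zero, this means that $R\subseteq R'$ is subintegral.

Evaluation at $(a_1,\dots,a_D)$ is a homomorphism from $R'$ to the ring of all
functions on the manifold, and it maps $R$ to smooth functions. By the theorems
of Swan and Joris, it maps all of $R'$ to smooth functions.
\end{proof}

\end{document}
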